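\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathsf D}
\newcommand{\cL}{\mathcal L}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\LF}{\mathrm{LF}}
\newcommand{\QS}{\mathrm{QS}}
\newcommand{\QD}{\mathrm{QD}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\CLE}{CLE}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{SLE Loop Measure and M\"obius Invariance}
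\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ang, Cai, Sun and Wu used Liouville quantum gravity (LQG) to prove that, for $\kappa\in(8/3,8)$, the intensity measure of the conformal loop ensemble is a multiple of Zhan's $\SLE_\kappa$ loop measure. We give a short proof for the whole range, without LQG. Zooming in at a point is a M\"obius map, so a M\"obius invariant measure on loops, under a mild finiteness condition, is determined by the appearance of its loops near a typical point. The same principle yields their duality between $\kappa$ and $16/\kappa$. We also shorten their derivation of the law of the electrical thickness. That derivation still uses LQG, but no longer needs the Liouville reflection coefficient or the FZZ formula.
\end{abstract}

\section{Introduction}

There are two natural ways to make a loop out of the Schramm--Loewner evolution (SLE). Zhan \cite{Zha21} built a measure $\mu_\kappa$ for $\kappa\in(0,8)$ by running an SLE through two given points, integrating over the points, and dividing by the squared length of the loop. Kemppainen and Werner \cite{KW16} instead counted the loops of a full-plane conformal loop ensemble (CLE). Ang, Cai, Sun and Wu \cite{ACSW24} proved three theorems about these measures by means of Liouville quantum gravity (LQG). Our main purpose is to give a simple proof of the first, which says that the two constructions agree. We then reprove the other two.

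\subsection{The two constructions of the loop measure}

For $\kappa\in(8/3,8)$ and a set $A$ of loops, let $\widetilde\mu_\kappa(A)$ be the expected number of loops of a full-plane $\CLE_\kappa$ that belong to $A$.

\begin{theorem}[{\cite[Theorem 1.1]{ACSW24}}]\label{thm:main}
For every $\kappa\in(8/3,8)$ we have $\widetilde\mu_\kappa=C\mu_\kappa$ with $C=C(\kappa)\in(0,\infty)$.
\end{theorem}

The proof in \cite{ACSW24} couples CLE with LQG and introduces two kinds of quantum annulus. It obtains their boundary lengths from scaling limits of planar maps, and then studies a Markov chain under an infinite measure. Two other routes are known or have been suggested for $\kappa\le4$. One, due to Werner, builds on \cite{KW16}; see \cite[Theorem 2.18]{AS21} and the footnote in the introduction of \cite{Zha21}, where the task is to construct a rooted CLE loop measure and prove its conformal Markov property. The other, proposed in \cite{ACSW24}, is to verify conformal restriction and apply the uniqueness theorem of Baverez and Jego \cite{BJ24}. See \cite{Xie26} for recent work on such uniqueness questions, and \cite{Cai26} for a counterpart of Theorem~\ref{thm:main} for boundary-touching loops.

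We need neither a Markov property nor a restriction property for $\widetilde\mu_\kappa$. Mark two points on the loop according to Minkowski content and send them to $0$ and $\infty$. By M\"obius invariance, the resulting measure $\rho$ is unchanged by dilations. But dilating by a large factor reveals only the local picture at $0$, which is that of SLE at a typical point. Hence $\rho$ is a multiple of the law of two-sided whole-plane SLE, and undoing the marking gives Zhan's definition. The inputs about CLE are its construction from SLE curves and its M\"obius invariance \cite{KW16,GMQ21}. Both are also used in \cite{ACSW24}.

The ingredients of this argument come from ergodic theory. Averaging over magnifications is the scenery flow of fractal geometry; see \cite{Hoc10} and the references there. The invariant measure on pairs of points is Sullivan's \cite{Sul79}, and the factorization of Haar measure is standard Palm calculus \cite{Kal17}. We are not aware of an earlier use of them to characterize $\mu_\kappa$.

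\subsection{Duality}

The same characterization proves the next theorem, again without LQG. Other possible approaches, through CLE percolations or conformal restriction, are mentioned in \cite{ACSW24}.

\begin{theorem}[{\cite[Theorem 1.2]{ACSW24}}]\label{thm:dual}
Let $\kappa\in(2,4)$. Under $\mu_{16/\kappa}$, the boundary of the unbounded complementary component of the loop has law $C\mu_\kappa$ for some $C\in(0,\infty)$, orientations being ignored.
\end{theorem}

\subsection{Electrical thickness}

Restrict $\mu_\kappa$ to loops separating $0$ from $\infty$. By dilation invariance, $\log\dist(0,\eta)$ is distributed as a multiple of Lebesgue measure, and independently $\eta/\dist(0,\eta)$ follows a probability measure $\cL_\kappa$. Write $\CR(\eta)$ for the conformal radius at $0$ of the complementary component containing $0$. The electrical thickness is $\vartheta=-\log\CR(\eta)-\log\CR(1/\eta)$.

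\begin{theorem}[{\cite[Theorem 1.3]{ACSW24}}]\label{thm:KW}
Let $\kappa\in(0,8)$, and put $a=1-\kappa/4$ and $p=\sqrt{a^2+\lambda\kappa/2}$. Then
\begin{equation}\label{eq:KW}
\cL_\kappa[e^{\lambda\vartheta}]=\frac{\sin\pi a}{\pi a}\cdot\frac{\pi p}{\sin\pi p}\qquad\text{for }\lambda<1-\kappa/8,
\end{equation}
with $\sin x/x=1$ at $x=0$. The expectation is infinite for $\lambda\ge1-\kappa/8$.
\end{theorem}

This is the corrected form of a prediction of Kenyon and Wilson, recorded in \cite{SSW09}. Like \cite{ACSW24}, we start from the conformal welding of quantum disks \cite{AHS23b}. The argument there goes on to generic insertions and to the asymptotics of a divergent area observable. We look instead at the difference between the averages of the field on the two sides of the loop. Given the loop it is Gaussian with variance $\vartheta$, while the Fyodorov--Bouchaud formula \cite{Rem20} makes it logistic. Comparing the two descriptions gives \eqref{eq:KW}.

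\medskip\noindent\textbf{Organization of the paper.}
Section~\ref{sec:pre} states the background results. Section~\ref{sec:rigid} proves the characterization, and Section~\ref{sec:cle} deduces Theorem~\ref{thm:main}. These three sections do not depend on the rest. Theorems~\ref{thm:dual} and~\ref{thm:KW} are proved in Sections~\ref{sec:dual} and~\ref{sec:KW}.

\section{Background on SLE and CLE}\label{sec:pre}

Fix $\kappa\in(0,8)$ and $d=1+\kappa/8$. We write $\nu[F]$ for $\int F\,d\nu$ and $|\nu|$ for total mass. The letters $c,C$ denote positive finite constants that may change from line to line.

\subsection{Loops and Minkowski content}

A loop is an oriented, unrooted closed curve in $\hC$ modulo reparametrization. Loops form a separable metric space under the uniform spherical distance. CLE loops are oriented by fair coins. A loop \emph{separates} $z$ from $w$ if it avoids them and is not contractible in $\hC\setminus\{z,w\}$. It separates two disjoint closed disks if it separates each point of one from each point of the other. This is an open condition.

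A curve $\eta$ has \emph{content measure} $M_\eta$ in an open set $O\subset\C$ if $\eps^{d-2}1_{\dist(z,\eta)<\eps}\,d^2z$ converges vaguely in $O$ to the non-atomic measure $M_\eta$. This is a local property, and a conformal map $\psi$ acts by
\begin{equation}\label{eq:cov}
M_{\psi(\eta)}=\psi_*(|\psi'|^dM_\eta);
\end{equation}
see \cite[Lemma 2.6]{Zha21}. The Euclidean and spherical contents are
\[
\Cont(\eta)=M_\eta(\C),\qquad \fm(\eta)=\int(1+|z|^2)^{-d}M_\eta(dz).
\]

\subsection{Two-sided SLE and Zhan's measure}

Let $P_{u,v}$ be the law of two-sided whole-plane $\SLE_\kappa$. Its first arm is a whole-plane $\SLE_\kappa(2)$ from $v$ to $u$, and its second arm is a chordal $\SLE_\kappa$ back to $v$ in the remaining domain. With $P=P_{0,\infty}$, we have $g_*P=P_{g(0),g(\infty)}$ for every M\"obius map $g$. Almost surely the loop visits $u$ once and has a content measure with $\fm<\infty$ \cite[Section 2]{Zha21}. Zhan's measure is
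\begin{equation}\label{eq:zhan}
\mu_\kappa(d\eta)=\Cont(\eta)^{-2}\iint|u-v|^{2d-4}P_{u,v}(d\eta)\,d^2u\,d^2v.
\end{equation}
We use two standard facts.

\begin{itemize}
\item[(S1)] Chordal $\SLE_\kappa$ in a domain $O$ is reversible \cite{Zha08a,IG3}. It has a content measure in $O$, supported on all of its trace in $O$ \cite{LR15}. Marking a point by this measure is the same as sampling $z$ from $G_O(z)\,d^2z$ and then a two-sided radial $\SLE_\kappa$ through $z$ \cite[Proposition 2.8]{Zha21}. Here $G_O$ is the SLE Green's function.

\item[(S2)] Under $P$, stop the first arm when the component $O_t\ni0$ of its complement has conformal radius $e^{-t}$. Let $g_t:O_t\to\D$ be conformal with $g_t(0)=0$ and $g_t'(0)>0$. Let $Z_t\in(\partial\D)^2$ consist of the images of the tip and of the starting point. Given the past, $g_t$ maps the rest of the loop to a two-sided radial $\SLE_\kappa$ through $0$ with endpoints $Z_t$ \cite[Section 2.2]{Zha21}. The process $Z$ is stationary and ergodic, and $Z_t$ has an a.e.\ positive density \cite[Section 2.1]{IG4}.
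\end{itemize}

\subsection{The conformal loop ensemble}

Let $\kappa\in(8/3,8)$. Every loop of the full-plane $\CLE_\kappa$ is bounded and separates some rational point from $\infty$.

\begin{itemize}
\item[(C1)] The full-plane $\CLE_\kappa$ is M\"obius invariant \cite{KW16,GMQ21}.

\item[(C2)] Fix $R>0$. List the loops around $0$ with $\CR\le R$ as $\eta_0,\eta_1,\dots$, from the outside in. Given $\eta_0,\dots,\eta_n$, the loops in the component of $\hC\setminus\eta_n$ containing $0$ form a $\CLE_\kappa$ in that Jordan domain \cite{KW16,GMQ21}. In particular $-\log\CR(\eta_n)$ has i.i.d.\ positive increments.
\end{itemize}
The remaining facts describe the outermost loop $\eta$ around $0$ of a $\CLE_\kappa$ in $\D$.
\begin{itemize}
\item[(C3)] Let $\kappa\le4$. Follow a fixed radius inwards until it first meets $\eta$, at $x$. Remove this segment and the other loops that meet it, and let $O$ be the remaining component containing $0$. Then $\eta\setminus\{x\}\subset O$. Mapped conformally from $(O,x,0)$ to $(\bbH,0,i)$, the loop is an $\SLE_\kappa$ bubble at $0$ conditioned to surround $i$. Under the bubble measure, the curve after it first reaches distance $\eps$ from $0$ is a chordal $\SLE_\kappa$ \cite[Sections 4--6]{SW12}.

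\item[(C4)] Let $\kappa>4$. Consider the branch of the exploration tree \cite{She09} aimed at $0$. It is a radial $\SLE_\kappa(\kappa-6)$, a continuous curve; let $O_t\ni0$ be its unexplored domain. Each excursion of the angle between the tip and the force point begins a loop. At a fixed time $t$ within an excursion, the rest of that loop is conditionally a chordal $\SLE_\kappa$ in $O_t$. The loop $\eta$ begins at the starting time $\sigma$ of the first excursion that reaches $2\pi$, and $\eta\subset\overline{O_\sigma}$. Ends of earlier excursions accumulate at $\sigma$. At each of them $O_t$ is a complementary component of another branch, and so is a Jordan domain by SLE duality \cite{Zha08b,IG1}.
\end{itemize}

\section{A characterization of the SLE loop measure}\label{sec:rigid}

\subsection{Typical points}

A \emph{test function} is a function $F(\xi)=f\big(\xi,(1+\fm(\xi))^{-1}\big)$ of a loop $\xi$, where $f$ is bounded and Lipschitz. If $\fm(\eta)<\infty$ and $\eta$ visits $u\in\C$ exactly once, put
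\[
A_TF(\eta,u)=\frac1T\int_0^TF\big(e^s(\eta-u)\big)\,ds.
\]
Such a point $u$ is \emph{typical} if $A_TF(\eta,u)\to P[F]$ as $T\to\infty$ for all test functions $F$. This is weak convergence in a separable space, so it suffices to check countably many $F$.

\begin{lemma}\label{lem:local}
Let $\eta,\eta'$ be loops with finite spherical content that visit $0$ once. Let $\psi$ be conformal near $0$, with $\psi(0)=0$ and $\psi'(0)=1$. Suppose $\psi$ maps a subarc of $\eta$ around its visit to $0$ onto such a subarc of $\eta'$. Then $F(e^s\eta)-F(e^s\eta')\to0$ as $s\to\infty$ for every test function $F$.
\end{lemma}

\begin{proof}
For small $z$, the spherical distance between $e^sz$ and $e^s\psi(z)$ is at most
\[
\frac{Ce^s|z|^2}{1+e^{2s}|z|^2}\le Ce^{-s}.
\]
The other parts of the two loops stay away from $0$, so they are sent within $O(e^{-s})$ of $\infty$. Thus the distance between $e^s\eta$ and $e^s\eta'$ tends to $0$. Next,
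\[
\fm(e^s\eta)=\int\Big(\frac{e^s}{1+e^{2s}|z|^2}\Big)^dM_\eta(dz).
\]
For fixed small $\delta$, the region $|z|>\delta$ contributes $o(1)$. By \eqref{eq:cov}, applying $\psi$ changes the contribution of $|z|\le\delta$ by a factor $1+O(\delta)$. So the two values of $(1+\fm)^{-1}$ differ by $O(\delta)+o(1)$, and we let $\delta\to0$.
\end{proof}

In particular the limiting behavior of $A_TF(\eta,u)$ depends only on the germ of $\eta$ at $u$. It therefore makes sense for any curve that visits $u$ once and has a content measure near $u$: close the curve away from $u$, and discard the content outside a small neighborhood of $u$. A dilation only shifts $s$, so $\limsup_TA_TF$ is preserved by conformal maps with positive derivative at $u$. Since $P$ is rotation invariant, typicality is preserved by all conformal maps.

Call a point of a curve \emph{good} if, in some neighborhood of it, the curve has a nonzero content measure for which almost every point is typical. This notion is also conformally invariant.

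\begin{lemma}\label{lem:chordal}
Almost surely, every point of a chordal $\SLE_\kappa$ in the interior of its domain is good, for either orientation of the curve.
\end{lemma}

\begin{proof}
We first show that $0$ is $P$-a.s.\ typical. Fix $F$ and let $F^*=\limsup_TA_TF(\cdot,0)$. By Birkhoff's theorem this is a.s.\ a limit and $P[F^*]=P[F]$. It remains to see that $F^*$ is constant.

Given the first arm, $F^*$ is determined by an arbitrarily short initial piece of the second arm. By Blumenthal's zero-one law, it is a.s.\ a function of the first arm. Since $F^*$ is unchanged by $g_t$, (S2) shows that its conditional expectation given the first arm up to time $t$ is $H(Z_t)$, for one bounded function $H$. This martingale is stationary, so its second moment is constant and its increments vanish. Its limit is $F^*$. Hence $F^*=H(Z_t)$ a.s.\ for each $t$, and ergodicity of $Z$ makes $F^*$ constant.

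By (S2) again, $0$ is a.s.\ typical for two-sided radial $\SLE_\kappa$ in $\D$, for Lebesgue-a.e.\ pair of endpoints. The lemma now follows from (S1) and conformal invariance.
\end{proof}

\subsection{M\"obius invariant measures}

\begin{proposition}\label{prop:rigid}
Let $\kappa\in(0,8)$, and let $\nu$ be a nonzero $\sigma$-finite measure on bounded loops. Assume that
\begin{itemize}
\item[(i)] $\nu$ is M\"obius invariant;
\item[(ii)] for any two disjoint closed disks, the loops separating them have finite $\nu$-measure;
\item[(iii)] for $\nu$-a.e.\ loop, all of its points are good.
\end{itemize}
Then $\nu=C\mu_\kappa$ for some $C\in(0,\infty)$.
\end{proposition}

\begin{proof}
By (iii) and compactness, $\nu$-a.e.\ loop has a content measure with $0<\Cont(\eta)<\infty$, and $M_\eta$-a.e.\ point is typical.

\medskip\noindent\emph{Step 1: sending two marked points to $0$ and $\infty$.}
Let $\mathsf G$ be the M\"obius group. The maps with $g(0)=u$ and $g(\infty)=v$ form a coset of the subgroup $\{z\mapsto bz:b\in\C^*\}$. Let $\omega_{u,v}$ be the measure on this coset induced by a fixed Haar measure on $\C^*$. Define two measures on $\mathsf G$ by
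\[
m=\iint\omega_{u,v}\,\frac{d^2u\,d^2v}{|u-v|^4},\qquad
\Lambda_\eta=\iint\omega_{u,v}\,\frac{M_\eta(du)M_\eta(dv)}{|u-v|^{2d}}.
\]
For $f\in\mathsf G$ we have $|f(u)-f(v)|^2=|f'(u)||f'(v)||u-v|^2$. Hence $m$ is a left Haar measure. It is also right invariant, because $\mathsf G$ is unimodular. With \eqref{eq:cov}, the same identity shows that $\Lambda_{f(\eta)}$ is the image of $\Lambda_\eta$ under $g\mapsto fg$.

Let $\Pi$ be the law of $(\xi,g)=(g^{-1}(\eta),g)$ under $\nu(d\eta)\Lambda_\eta(dg)$. By (i), it is invariant under $(\xi,g)\mapsto(\xi,fg)$. Choose $\chi\ge0$ with $\int\chi(f^{-1})\,m(df)=1$. For $\Phi\ge0$,
\begin{align*}
\Pi[\Phi]&=\int\Pi\big[\Phi(\xi,g)\chi(f^{-1}g)\big]\,m(df)
=\int\Pi\big[\Phi(\xi,fg)\chi(g)\big]\,m(df)\\
&=\Pi\Big[\chi(g)\int\Phi(\xi,f)\,m(df)\Big].
\end{align*}
Thus $\Pi=\rho\times m$, where $\rho$ is the law of $\xi$ under $\chi(g)\Pi$. Taking $\Phi$ positive and integrable shows that $\rho$ is $\sigma$-finite.

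Both $\Lambda_\eta$ and $m$ are invariant under right multiplication by a dilation, so $\rho$ is dilation invariant. Moreover $0$ is typical for $\rho$-a.e.\ $\xi$, since $g(0)=u$ is typical for $\eta$. Consequently, for every test function $F\ge0$,
\begin{equation}\label{eq:key}
\rho[F]=\rho[A_TF(\cdot,0)]\quad\text{for all }T,\qquad A_TF(\cdot,0)\to P[F]\quad\rho\text{-a.e.}
\end{equation}

\noindent\emph{Step 2: $\rho$ is finite.}
A sample from $P$ separates the points on one side of its second arm from those on the other. So there are disjoint closed disks $B,B'$ such that the open set $U$ of loops separating them has $P(U)>0$. The test function
\[
F_0(\xi)=\min\{1,\dist(\xi,U^c)\}\,(1+\fm(\xi))^{-2}
\]
then has $P[F_0]>0$.

Let $U'$ be the set of loops separating two slightly smaller disks, and let $N\subset\mathsf G$ be a small compact neighborhood of the identity. For $g\in N$ we have $g(U)\subset U'$, and $g$ changes $\fm$ by a bounded factor. Also $\Lambda_\eta(N)\le C\fm(\eta)^2$. Indeed $\omega_{u,v}(N)$ is bounded, and it vanishes unless $u$ is near $0$ and $v$ is near $\infty$, where $|u-v|^2\asymp(1+|u|^2)(1+|v|^2)$. Therefore
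\[
m(N)\rho[F_0]=\int\nu(d\eta)\int_NF_0(g^{-1}(\eta))\,\Lambda_\eta(dg)\le C\nu(U')<\infty
\]
by (ii). Fatou's lemma and \eqref{eq:key} give $|\rho|\,P[F_0]\le\rho[F_0]$, so $|\rho|<\infty$.

\medskip\noindent\emph{Step 3: conclusion.}
Dominated convergence in \eqref{eq:key} now gives $\rho=|\rho|P$. Substituting this in $\Pi=\rho\times m$, and removing the common factor $\omega_{u,v}$, we get
\[
\nu(d\eta)\,\frac{M_\eta(du)M_\eta(dv)}{|u-v|^{2d}}=|\rho|\,P_{u,v}(d\eta)\,\frac{d^2u\,d^2v}{|u-v|^4}.
\]
Multiply by $|u-v|^{2d}\Cont(\eta)^{-2}$ and integrate over $u$ and $v$. By \eqref{eq:zhan}, the result is $\nu=|\rho|\mu_\kappa$.
\end{proof}

\section{Equivalence of the two loop measures}\label{sec:cle}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Proposition~\ref{prop:rigid} to $\widetilde\mu_\kappa$. Condition (i) is (C1).

For (ii), by (C1) we may take the disks to be $\{|z|\le r\}$ and $\{|z|\ge R\}$. A loop separating them surrounds $0$ and has $\CR\in[r,R]$. By (C2), the number of such loops is at most the number of renewals of a renewal process in a bounded interval. This has finite mean. Each loop separates some pair of rational disks, so $\widetilde\mu_\kappa$ is also $\sigma$-finite.

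For (iii), by (C1) and (C2) it is enough to study conformal images of the outermost loop $\eta$ around $0$ in $\D$.

Suppose $\kappa\le4$. By (C3) and Lemma~\ref{lem:chordal}, every point of $\eta$ is good, except possibly the first point met by a given radius. Two different radii meet $\eta$ at different points. Hence all points are good.

Suppose $\kappa>4$. Apply (C4) and Lemma~\ref{lem:chordal} at rational times $t\downarrow\sigma$. Since $O_t\uparrow O_\sigma$, every point of $\eta\cap O_\sigma$ is good. Let $V$ be the unbounded component of $\hC\setminus\eta$, and let $t_n\uparrow\sigma$ be ends of excursions. Each $O_{t_n}$ is a Jordan domain whose closure contains $\eta$, so its complement lies in $\overline V$. By continuity of the exploration, $\partial O_\sigma\subset\overline V$. Thus all points of $\eta$ that are not good lie on $\partial V$. This property passes to conformal images in bounded Jordan domains, so it holds $\widetilde\mu_\kappa$-a.e.

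By (C1), we may now replace $\infty$ by any rational point. So a point that is not good lies on the boundary of \emph{every} complementary component of the loop. But the loop contains an $\SLE_\kappa$ arc with $\kappa>4$, and therefore has two complementary components with disjoint closures. Hence all points are good.
\end{proof}

\section{Duality of the loop measure}\label{sec:dual}

We now use some further properties of $\mu_\kappa$, valid for all $\kappa\in(0,8)$.

\begin{itemize}
\item[(S3)] The measure $\mu_\kappa$ is M\"obius invariant and reversible. There are M\"obius covariant measures $\mu^u$ on loops rooted at $u$ such that
\begin{equation}\label{eq:root}
\mu_\kappa(d\eta)M_\eta(du)=\mu^u(d\eta)\,d^2u,\qquad
\mu^u(d\eta)M_\eta(dv)=|u-v|^{2d-4}P_{v,u}(d\eta)\,d^2v.
\end{equation}
Under $\mu^u$ the loop can be parametrized by content. After any positive stopping time it continues as a chordal $\SLE_\kappa$ to $u$ \cite[Theorems 4.1 and 4.2]{Zha21}.

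\item[(S4)] Chordal $\SLE_\kappa$ in $(\bbH,0,\infty)$ comes within distance $\frac12\operatorname{Im}z$ of $z$ with probability at most $C(\sin\arg z)^{8/\kappa-1}$ \cite{Bef08}. Its Green's function is $c(\operatorname{Im}z)^{d-2}(\sin\arg z)^{8/\kappa-1}$ \cite{LR15}. Under $P_{\infty,0}$, the initial arc of unit content has a diameter with finite moments of all positive orders \cite[Section 3.2]{Zha19}.
\end{itemize}

\begin{lemma}\label{lem:finite}
For $\delta>0$, the set $E$ of loops with spherical diameter at least $\delta$ has $\mu_\kappa(E)<\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:root} and invariance under rotations of the sphere, $\mu_\kappa(E)=\pi\mu^0[1_E/\fm]$. Choose $r$ so that every loop in $E$ leaves $100r\D$. Let $\tau$ be the content accumulated up to the first exit from $r\D$, so that $\fm\ge c\tau$. At that time, map the remaining domain to $(\bbH,0,\infty)$, and let $S$ be the sine of the argument of the image of $\infty$.

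By (S4) and the distortion theorem, the conditional probability of $E$ is at most $CS^{8/\kappa-1}$, while the Green's function is at least $cS^{8/\kappa-1}$ on $A=\{2r<|v|<3r\}$. Hence
\[
\mu^0[1_E/\tau]\le C\mu^0[M_\eta(A)/\tau]=C\int_A|v|^{2d-4}P_{v,0}[1/\tau]\,d^2v.
\]
The map $z\mapsto z/(1-z/v)$ sends $P_{v,0}$ to $P_{\infty,0}$ and has bounded distortion on $r\D$. By scaling and the moment bound in (S4), $P_{v,0}[\tau<t]\le Ct^2$ uniformly for $v\in A$. So the integral is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Put $\kappa'=16/\kappa$ and sample $\eta$ from $\mu_{\kappa'}$. We claim that the boundary of each component $V$ of $\hC\setminus\eta$ is a simple loop, all of whose points are good for the parameter $\kappa$.

By chordal duality \cite[Theorem 1.4]{IG1}, the left and right boundaries of a chordal $\SLE_{\kappa'}$ are $\SLE_\kappa(\rho_1;\rho_2)$ curves. Away from the boundary of the domain they are locally absolutely continuous with respect to chordal $\SLE_\kappa$. By Lemma~\ref{lem:chordal}, their excursions into the domain are simple arcs consisting of good points.

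By (S3), this conclusion applies to the rest of $\eta$ after we remove a subarc $\alpha$ with content-typical starting point and rational content. Cover $\eta$ by finitely many such arcs of small diameter. The harmonic measure of $V$ has no atoms, so it charges two disjoint arcs of the cover. Let $\alpha$ be either one. The rest of $\eta$ is a chordal $\SLE_{\kappa'}$ in a domain $O\supset V$ with $\partial O\subset\alpha$. As $\kappa'<8$, it meets $\partial O$ in a set of prime ends of zero harmonic measure. So $V$ is adjacent to a boundary interval of $O$, and $\partial V\setminus\alpha$ is one of the excursions above. The two choices of $\alpha$ together prove the claim.

Orient $\partial V$ with $V$ on its left, and let $\nu=\mu_{\kappa'}[\sum_V\delta_{\partial V}]$. This measure is M\"obius invariant, and it satisfies condition (iii) of Proposition~\ref{prop:rigid} by the claim. If $\partial V$ separates two given disks, then $V$ contains one of them and the spherical diameter of $\eta$ is bounded below. At most two components qualify, so Lemma~\ref{lem:finite} gives (ii) and $\sigma$-finiteness. Thus $\nu=C\mu_\kappa$.

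Finally, $V$ is the unbounded component exactly when $\partial V$ is clockwise. Since $\mu_\kappa$ is reversible, restricting it to clockwise loops and forgetting the orientation only multiplies it by $1/2$.
\end{proof}

\section{Electrical thickness via boundary averages}\label{sec:KW}

Until Section~\ref{sec:four} we assume $\kappa\ne4$. Set
\[
\gamma=\min\{\sqrt\kappa,4/\sqrt\kappa\},\qquad Q=\frac2\gamma+\frac\gamma2,\qquad\beta=\frac{\sqrt\kappa}2,\qquad k=Q-\gamma,
\]
so that $\beta k=|1-\kappa/4|$. We use the standard $\gamma$-LQG objects of \cite{DMS21,AHS23a,AHS24}: the quantum sphere $\QS$, the quantum disk $\QD$, two-pointed spheres and disks of a given weight, and Liouville fields $\LF$.

For $\kappa<4$, let $\sD=\QD$ and let $\ell$ be the quantum boundary length. For $\kappa>4$, let $\sD$ be the generalized quantum disk \cite{AHSY23}. To sample it, take an excursion from the It\^o measure $\mathbf n$ of a spectrally positive $\beta^2$-stable process, and let $\ell$ be its duration. Fill each loop of its looptree with an independent quantum disk whose boundary length is the corresponding jump. Then forget the root and weight by $1/\ell$. In both cases we disintegrate $\sD=\int\sD(\ell)\,d\ell$.

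\begin{proposition}\label{prop:cut}
Cut a sample from $\QS$ along an independent sample from $\mu_\kappa$. The surfaces on the two sides have law $C\int_0^\infty\sD(\ell)\times\sD(\ell)\,\ell\,d\ell$.
\end{proposition}

For $\kappa<4$ this is \cite[Theorem 1.1]{AHS23b}. The case $\kappa>4$ is due to \cite{ACSW24}, and we derive it from earlier results in Section~\ref{sec:cut}. We also need three facts, stated on the cylinder $\R\times(\R/2\pi\mathbb Z)$.

\begin{itemize}
\item[(L1)] Let $\alpha<Q$. Embed the two-pointed sphere of weight $2\gamma(Q-\alpha)$ in the cylinder, and translate it by a sample from Lebesgue measure. Up to a constant factor, the field has the law of $h-(Q-\alpha)|\re z|+\mathbf c$. Here $h$ is a Gaussian free field (GFF) with mean zero on $\{\re z=0\}$, and $\mathbf c$ is independent with law $e^{-2(Q-\alpha)c}dc$ \cite[Theorem B.5]{AHS24}. For $\alpha=\gamma$, this surface is $\QS$ with two points marked by area.

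\item[(L2)] Mark a point by area on a sample from $\QD$. Up to a constant factor, the result is the half-cylinder, marked at $+\infty$, with field $h-k\re z+X$. Here $h$ is a free-boundary GFF with boundary mean zero, and $X$ is independent with law $e^{-kx}dx$. The boundary length under $\QD$ has law $Cb^{-2-4/\gamma^2}db$ \cite[Theorem 3.4 and Lemma 3.2]{ARS}.

\item[(L3)] The quantum boundary length of the field $h$ in (L2) has the law of $c\,\mathbf e^{-\gamma^2/4}$, where $\mathbf e$ is a standard exponential variable \cite{Rem20}.
\end{itemize}

\subsection{Two descriptions of the boundary averages}

For a surface with a marked interior point, embed the component containing that point in the half-cylinder as in (L2). Let $X$ be the boundary average of the field.

\begin{lemma}\label{lem:disk}
Mark a point by area on a sample from $\sD$. Then $X$ has law $Ce^{-kx}dx$, and $\ell=c\,e^{\beta X}\mathbf e^{-\beta^2}$ for an independent standard exponential variable $\mathbf e$.
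\end{lemma}

\begin{proof}
For $\kappa<4$ we have $\beta=\gamma/2$, and the claim is (L2) and (L3).

Let $\kappa>4$, so that $\beta=2/\gamma$. Normalize the stable process so that its hitting time $\tau_b$ of $-b$ satisfies $\E e^{-q\tau_b}=e^{-b\Psi(q)}$, where $\Psi(q)=q^{1/\beta^2}=\mathbf n[1-e^{-q\ell}]$. Inserting a jump of size $b$ into an excursion prolongs it by an independent copy of $\tau_b$. So the compensation formula gives
\[
\mathbf n\Big[e^{-q\ell}\sum_{\text{jumps }b}f(b)\Big]
=C\,\mathbf n[\ell e^{-q\ell}]\int f(b)e^{-b\Psi(q)}\frac{db}{b^{1+\beta^2}}
=C\int f(b)\,\E[\tau_be^{-q\tau_b}]\frac{db}{b^{2+\beta^2}},
\]
because $\mathbf n[\ell e^{-q\ell}]=\Psi'(q)$. Now weight by $1/\ell$ and compare with (L2). A component chosen by counting measure under $\sD$ has law $C\,\QD$. Given this component, with boundary length $b$, the variable $\ell$ has the law of $b^{\beta^2}\tau_1$.

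After marking a point by area, (L2) and (L3) give $\ell=c\,e^{\beta X}\tau_1/\mathbf e$. Finally $\mathbb P[\mathbf e/\tau_1>t]=e^{-\Psi(t)}$, so $\mathbf e/\tau_1$ has the law of $\mathbf e^{\beta^2}$.
\end{proof}

We transfer loops to the cylinder by $z\mapsto-\log z$. Let $n_\vartheta$ be the centered Gaussian density of variance $\vartheta$.

\begin{lemma}\label{lem:gauss}
Fix a loop separating the ends of the cylinder, with thickness $\vartheta>0$. Let $\phi$ be the field in (L1) with $\alpha=\gamma$, and let $X_\pm$ be the boundary averages of the components containing $\pm\infty$. Then $(X_+,X_-)$ has density $e^{-k(x+y)}e^{-k^2\vartheta/2}n_\vartheta(x-y)$.
\end{lemma}

\begin{proof}
If $\psi$ maps a half-cylinder onto one of the two components, then $\log|\psi'|$ is harmonic and vanishes at infinity. So the coordinate change does not affect the average, and $X_\pm$ is the value at $\pm\infty$ of the harmonic extension of $\phi$ from the loop.

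Let $\phi_t$ be the average of $\phi$ on $\{\re z=t\}$, and choose $T$ so that the loop lies in $\{|\re z|<T\}$. By Girsanov's theorem, the law of $\phi$ on this region is that of a GFF plus a Lebesgue-distributed constant, weighted by $\exp(-k(\phi_T+\phi_{-T})-k^2T)$.

Before weighting, $X_-$ has Lebesgue law, independently of the three increments $\phi_T-X_+$, $X_+-X_-$ and $X_--\phi_{-T}$. By the Markov property these are independent centered Gaussians. The first has variance $T+\log\CR(\eta)$, the last has variance $T+\log\CR(1/\eta)$, and their total with the middle one has variance $2T$. Hence the middle one has variance $\vartheta$. Integrating out the first and last turns the weight into $\exp(-k(X_++X_-)-k^2\vartheta/2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:KW} for $\kappa\ne4$, given Proposition~\ref{prop:cut}]
In Proposition~\ref{prop:cut}, mark one point by area on each side of the loop, and send the two points to $\pm\infty$. The loop is then a sample from $\cL_\kappa$ with a Lebesgue-distributed translation. Move this translation to the field. By (L1), we obtain the field of Lemma~\ref{lem:gauss} and an independent loop from $\cL_\kappa$. So $(X_+,X_-)$ has density
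\[
Ce^{-k(x+y)}\,\cL_\kappa\big[e^{-k^2\vartheta/2}n_\vartheta(x-y)\big].
\]
On the other hand, let $w$ be the density of $\log(c\,\mathbf e^{-\beta^2})$. By Proposition~\ref{prop:cut} and Lemma~\ref{lem:disk}, the same density is
\[
Ce^{-k(x+y)}\int_0^\infty w(\log\ell-\beta x)\,w(\log\ell-\beta y)\,\frac{d\ell}{\ell}.
\]
Thus $\cL_\kappa[e^{-k^2\vartheta/2}n_\vartheta(t)]\,dt$ is a multiple of the law of $\beta\log(\mathbf e/\mathbf e')$, where $\mathbf e,\mathbf e'$ are independent standard exponentials. Integrating $e^{st}$ gives
\[
\cL_\kappa\big[e^{(s^2-k^2)\vartheta/2}\big]=C\,\Gamma(1+\beta s)\Gamma(1-\beta s)=C\frac{\pi\beta s}{\sin\pi\beta s}
\]
for imaginary $s$, and for real $s$ with $|\beta s|<1$. For other real $s$ the expectation is infinite. Taking $s=k$ determines $C$. With $\lambda=(s^2-k^2)/2$ we have $\beta^2s^2=p^2$, and $p^2<1$ is equivalent to $\lambda<1-\kappa/8$.
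\end{proof}

\subsection{Proof of Proposition~\ref{prop:cut} for $\kappa>4$}\label{sec:cut}

This subsection contains no new idea. It is the method of \cite{AHS23b}, adapted as in \cite[Section 3]{ACSW24}.

Let $\mathfrak l$ be the generalized quantum length measure on the loop. It is locally determined by the field and the curve, and adding a continuous function $f$ to the field multiplies it by $e^{\beta f}$. For chordal SLE and a zero-boundary GFF, its conditional mean given the curve is $c\,r^{\beta^2/2}M_\eta$, where $r$ is the conformal radius of the domain \cite[Theorem 1.4]{MS22}. These properties characterize Gaussian multiplicative chaos \cite{Sha16}, so $\mathfrak l=c\lim_\eps\eps^{\beta^2/2}e^{\beta\phi_\eps}M_\eta$. By (S3) and local absolute continuity of the fields, the same holds under $\LF\times\mu_\kappa$. Girsanov's theorem and \eqref{eq:root} therefore give
\[
\LF(d\phi)\,\mu_\kappa(d\eta)\,\mathfrak l(du)\,\mathfrak l(dv)
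=C|u-v|^{2d-4}\,\LF^{(\beta,u),(\beta,v)}(d\phi)\,P_{u,v}(d\eta)\,d^2u\,d^2v.
\]
Up to a constant, $\LF$ is the embedding of $\QS$ by the Haar measure $m$ \cite[Theorem 1.2]{AHS24}. An insertion $\beta$ is M\"obius covariant with exponent $\beta(Q-\beta/2)=d$. So by (L1), the right side is the Haar embedding of the sphere of weight $2\gamma(Q-\beta)=\gamma^2$ with an independent loop from $P$. Hence this decorated sphere is, up to a constant, the one in Proposition~\ref{prop:cut} with two points marked by $\mathfrak l$.

We cut it in two stages. The left and right boundaries of the two arms are four flow lines. Given them, the arms are independent $\SLE_\kappa(\frac\kappa2-4;\frac\kappa2-4)$ curves between their boundaries; see \cite[Theorem 1.15]{IG4} and \cite[Theorem 1.4 and Section 7]{IG1}. By \cite[Theorem 2.4]{AHS23a}, the flow lines cut the sphere into independent disks with matching boundary lengths and weights
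\[
\gamma^2-2,\qquad2-\gamma^2/2,\qquad\gamma^2-2,\qquad2-\gamma^2/2.
\]
Each arm then cuts its disk of weight $2-\gamma^2/2$ into two independent forested line segments of equal generalized length. A disk of weight $\gamma^2-2$ with both sides forested is a sample from $\sD$ with two boundary points marked by length. Both statements are in \cite[Section 3]{AHSY23}.

So the two sides of the loop are two such marked disks with common arc lengths $\ell_1,\ell_2$, integrated against $d\ell_1\,d\ell_2$. Forgetting the marks turns each into $\ell\,\sD(\ell)$, where $\ell=\ell_1+\ell_2$. This gives $C\int\sD(\ell)\times\sD(\ell)\,\ell^3d\ell$. Dividing by $\ell^2$ undoes the marking and proves the proposition.\qed

\subsection{The case $\kappa=4$}\label{sec:four}

As in \cite[Appendix A]{ACSW24}, we let $\kappa\uparrow4$. For $\kappa\in(8/3,4]$, let $f_1^\kappa,f_2^\kappa,\dots$ be i.i.d.\ conformal maps from $\D$ onto the inside of the outermost $\CLE_\kappa$ loop around $0$, fixing $0$ with positive derivative. The $n$th nested loop is $\eta_n^\kappa=\partial(f_1^\kappa\circ\dots\circ f_n^\kappa)(\D)$. By \cite{KW16} and Theorem~\ref{thm:main}, its shape converges in law to $\cL_\kappa$.

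In the loop-soup coupling \cite{SW12}, the domain $f_i^\kappa(\D)$ increases with $\kappa$. As $\kappa\uparrow4$ it exhausts $f_i^4(\D)$, because the mean log conformal radius is continuous in $\kappa$ \cite{SSW09}. Also $f_i^4(\D)$ is relatively compact in $\D$. So for fixed $n$, the closed region inside $\eta_n^\kappa$ converges in the Hausdorff metric, and its conformal radius converges. The thickness is the logarithm of the ratio of capacity to conformal radius, and capacity is continuous on continua. Hence $\vartheta(\eta_n^\kappa)\to\vartheta(\eta_n^4)$.

The limit in $n$ is uniform in $\kappa$. Indeed, by the Schwarz lemma $\eta_n^\kappa$ lies in the disk of radius $r_n=\prod_{i\le n}\sup|f_i^4|$, and $r_n\to0$ a.s. Each later loop has the law of the image of $\eta_n^\kappa$ under an independent univalent map of $\D$ fixing $0$. By the distortion theorem, such a map changes $\vartheta$ by $O(r_n)$ once $r_n\le1/2$.

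Therefore the law of $\vartheta$ under $\cL_\kappa$ converges weakly to its law under $\cL_4$. For $\lambda<1/2$, formula \eqref{eq:KW} at a slightly larger $\lambda$ gives uniform integrability, so \eqref{eq:KW} passes to the limit. Its right side diverges as $\lambda\uparrow1/2$, and $\vartheta\ge0$, so the expectation is infinite for $\lambda\ge1/2$. This completes the proof of Theorem~\ref{thm:KW}.\qed

\begin{thebibliography}{ACSW24}\small
\bibitem[ACSW24]{ACSW24} M.~Ang, G.~Cai, X.~Sun and B.~Wu. SLE loop measure and Liouville quantum gravity. arXiv:2409.16547.
\bibitem[AHS23a]{AHS23a} M.~Ang, N.~Holden and X.~Sun. Conformal welding of quantum disks. \emph{Electron. J. Probab.} 28, 2023.
\bibitem[AHS23b]{AHS23b} M.~Ang, N.~Holden and X.~Sun. The SLE loop via conformal welding of quantum disks. \emph{Electron. J. Probab.} 28, 2023.
\bibitem[AHS24]{AHS24} M.~Ang, N.~Holden and X.~Sun. Integrability of SLE via conformal welding of random surfaces. \emph{Comm. Pure Appl. Math.} 77, 2024.
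\bibitem[AHSY23]{AHSY23} M.~Ang, N.~Holden, X.~Sun and P.~Yu. Conformal welding of quantum disks and multiple SLE: the non-simple case. arXiv:2310.20583.
\bibitem[ARS]{ARS} M.~Ang, G.~Remy and X.~Sun. FZZ formula of boundary Liouville CFT via conformal welding. \emph{J. Eur. Math. Soc.}; arXiv:2104.09478.
\bibitem[AS21]{AS21} M.~Ang and X.~Sun. Integrability of the conformal loop ensemble. arXiv:2107.01788v2.
\bibitem[BJ24]{BJ24} G.~Baverez and A.~Jego. The CFT of SLE loop measures and the Kontsevich--Suhov conjecture. arXiv:2407.09080.
\bibitem[Bef08]{Bef08} V.~Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36, 2008.
\bibitem[Cai26]{Cai26} G.~Cai. Boundary four-point connectivities of conformal loop ensembles. arXiv:2603.28161.
\bibitem[DMS21]{DMS21} B.~Duplantier, J.~Miller and S.~Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.
\bibitem[GMQ21]{GMQ21} E.~Gwynne, J.~Miller and W.~Qian. Conformal invariance of $\CLE_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$. \emph{Int. Math. Res. Not.}, 2021.
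\bibitem[Hoc10]{Hoc10} M.~Hochman. Dynamics on fractals and fractal distributions. arXiv:1008.3731.
\bibitem[Kal17]{Kal17} O.~Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.
\bibitem[KW16]{KW16} A.~Kemppainen and W.~Werner. The nested simple conformal loop ensembles in the Riemann sphere. \emph{Probab. Theory Related Fields} 165, 2016.
\bibitem[LR15]{LR15} G.~Lawler and M.~Rezaei. Minkowski content and natural parameterization for the Schramm--Loewner evolution. \emph{Ann. Probab.} 43, 2015.
\bibitem[MSc22]{MS22} J.~Miller and L.~Schoug. Existence and uniqueness of the conformally covariant volume measure on conformal loop ensembles. arXiv:2201.01748.
\bibitem[MS16a]{IG1} J.~Miller and S.~Sheffield. Imaginary geometry I. \emph{Probab. Theory Related Fields} 164, 2016.
\bibitem[MS16b]{IG3} J.~Miller and S.~Sheffield. Imaginary geometry III. \emph{Ann. of Math.} 184, 2016.
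\bibitem[MS17]{IG4} J.~Miller and S.~Sheffield. Imaginary geometry IV. \emph{Probab. Theory Related Fields} 169, 2017.
\bibitem[Rem20]{Rem20} G.~Remy. The Fyodorov--Bouchaud formula and Liouville conformal field theory. \emph{Duke Math. J.} 169, 2020.
\bibitem[SSW09]{SSW09} O.~Schramm, S.~Sheffield and D.~Wilson. Conformal radii for conformal loop ensembles. \emph{Comm. Math. Phys.} 288, 2009.
\bibitem[Sha16]{Sha16} A.~Shamov. On Gaussian multiplicative chaos. \emph{J. Funct. Anal.} 270, 2016.
\bibitem[She09]{She09} S.~Sheffield. Exploration trees and conformal loop ensembles. \emph{Duke Math. J.} 147, 2009.
\bibitem[SW12]{SW12} S.~Sheffield and W.~Werner. Conformal loop ensembles: the Markovian characterization and the loop-soup construction. \emph{Ann. of Math.} 176, 2012.
\bibitem[Sul79]{Sul79} D.~Sullivan. The density at infinity of a discrete group of hyperbolic motions. \emph{Publ. Math. IH\'ES} 50, 1979.
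\bibitem[Xie26]{Xie26} Z.~Xie. Uniqueness of generalized conformal restriction measures. arXiv:2611.13809.
\bibitem[Zha08a]{Zha08a} D.~Zhan. Reversibility of chordal SLE. \emph{Ann. Probab.} 36, 2008.
\bibitem[Zha08b]{Zha08b} D.~Zhan. Duality of chordal SLE. \emph{Invent. Math.} 174, 2008.
\bibitem[Zha19]{Zha19} D.~Zhan. Optimal H\"older continuity and dimension properties for SLE with Minkowski content parametrization. \emph{Probab. Theory Related Fields} 175, 2019.
\bibitem[Zha21]{Zha21} D.~Zhan. SLE loop measures. \emph{Probab. Theory Related Fields} 179, 2021.
\end{thebibliography}
\end{document}
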